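\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\inr}{in}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{On cubic CR maps from the three-sphere into the seven-sphere}
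\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the rational proper maps of degree three from the unit ball in $\CC^2$ into the unit ball in $\CC^4$, or equivalently, the cubic CR maps from $\mathbb S^3$ into $\mathbb S^7$. Apart from Faran's cubic map, they fall into four types, for which we give normal forms together with necessary and sufficient conditions on the parameters. Two of the types contain families with at least four real moduli. One of these deforms Faran's map and is parametrized by triples of self-adjoint $3\times3$ matrices whose squares have a scalar signed sum. In target dimension four, a classification was previously known only for monomial maps and in degree at most two.
\end{abstract}
\maketitle

\section{Introduction}
A proper holomorphic self-map of the unit ball $\BB^n\subset\CC^n$, $n\geqslant2$, is an automorphism \cite{Al}. For a target $\BB^N$ of higher dimension, Forstneri\v c \cite{Fo} showed that sufficient boundary regularity forces the map to be rational, and Cima--Suffridge \cite{CS} showed that its denominator then has no zero on the closed ball. The classification of smooth CR maps between spheres is therefore an algebraic problem. For $n\geqslant3$ it has been solved in a range of small codimensions, see \cite{Hu,HJ,HJX} and, for $\BB^3\to\BB^6$, the recent paper \cite{36}.

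Much less is known when $n=2$. Faran \cite{Fa} proved in 1982 that every rational proper map $\BB^2\to\BB^3$ is equivalent to one of
\begin{equation}\label{eq:faran}
(z,w,0),\qquad (z,zw,w^2),\qquad (z^2,\sqrt2\,zw,w^2),\qquad (z^3,\sqrt3\,zw,w^3).
\end{equation}
The next case, $\BB^2\to\BB^4$, has remained open. D'Angelo \cite{DA88} listed the monomial maps, the maps of degree two were classified in \cite{JZ,Le11}, and Hu--Shi--Yuan \cite{HSY} recently proved that the degree is at most five. In degree three there are maps which are not equivalent to polynomial ones \cite{FHJZ}, and further cubic families were found in \cite{DLRS}. The work closest to ours is by Danielsen-Jensen, Grundmeier, Al Helal, Kunz, Lebl, Xiao, and Zhu \cite{DJ}. Starting from Lebl's normal form \cite{Le22}, they determine the denominators of cubic maps from $\BB^2$, show that each of them occurs with target $\BB^4$, and describe the maps with a given denominator as the points of a $25$-dimensional spectrahedron. The maps into $\BB^4$ are the points of rank at most four, and this locus is not determined there.

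In this paper we classify all cubic maps $\BB^2\to\BB^4$. We write $\CC^{1,N}$ for $\CC^{N+1}$ with the Hermitian form $\ip xy=x_0\bar y_0-\sum_{j\geqslant 1} x_j\bar y_j$, and put $V=\CC^{1,2}$ and $\rho(x)=\ip xx$. Thus $\BB^2=\{\rho>0\}\subset\mathbb P(V)$. Adjoints with respect to $\ip\cdot\cdot$ are denoted by $\dagger$, and $y^\dagger=\ip\cdot y$.

\begin{defn}
Two proper maps between balls are \emph{equivalent} if they agree up to automorphisms of the source and the target. Let $H\colon\BB^2\to\BB^N$ be a rational proper map of degree $d$, with a homogeneous lift $F\colon V\to\CC^{1,N}$ whose components have no common factor. The \emph{quotient} of $H$ is the Hermitian polynomial $Q$ of bidegree $(d-1,d-1)$ defined by the mapping equation
\begin{equation}\label{eq:mapeq}
\ip{F(x)}{F(x)}=\rho(x)\,Q(x).
\end{equation}
\end{defn}

One recovers $H$ from $Q$ by diagonalizing $\rho Q$. Two maps are equivalent if and only if their quotients agree up to a positive factor and the action of $\mathrm U(1,2)$, see \cite{Le11}. When $d=3$, we have $Q(x)=\ip{Qx^2}{x^2}$ for a unique self-adjoint operator on the symmetric square $S^2V$, which we also call $Q$. We say that two such polynomials are \emph{dual} if their operators have the same kernel and are inverse to each other on their common range. The \emph{index} of a Hermitian polynomial is its number of negative squares.

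\begin{thm}\label{thm:main}
Let $H\colon\BB^2\to\BB^4$ be a rational proper map of degree three which is not equivalent to $(z^3,\sqrt3\,zw,w^3,0)$. Then $H$ is equivalent to a map whose quotient $Q$ is of one of the following types.
\begin{enumerate}[(i)]
\setlength{\itemsep}{5pt}
\item $Q=|\lambda|^2Q'+|f|^2$. Here $F'$ and $Q'$ are the lift and the quotient of one of the two quadratic maps in \eqref{eq:faran}, $\lambda=\ip xp$ and $f=\ip{F'(x)}{p'}$ for nonzero vectors $p\in V$ and $p'\in\CC^{1,3}$ with $\ip pp+\ip{p'}{p'}=0$, and $\lambda$ does not divide $f$.

\item $Q$ is dual to
\begin{multline}\label{eq:Pii}
P(v+\zeta e)=\ip vv\ip{Yv}v-\sum_{k=1}^2\eps_k|\ip{a_kv}v|^2\\
-4\Re\Bigl(\zeta\sum_{k=1}^2\eps_k\ip v{a_kv}\ip{y_k}v\Bigr)-4|\zeta|^2\ip{bv}v .
\end{multline}
Here $\ip ee=-1$, $v\in E=e^\perp$, $\zeta\in\CC$, $\eps_k=\pm1$, the two pairs $(a_k,y_k)\in\End E\oplus E$ are linearly independent, $b=\sum\eps_k\overline{\tr a_k}\,a_k$, $Y=\sum\eps_ka_ka_k^\dagger-b$, and
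\begin{equation}\label{eq:condii}
\sum_{k=1}^2\eps_k(a_ka_k^\dagger+y_ky_k^\dagger)=2b,\qquad \sum_{k=1}^2\eps_k\adj(a_k^\dagger)\,y_k=0,
\end{equation}
with $\adj a=\tr a-a$. The polynomial $P$ has rank five and index $\#\{k\colon\eps_k=1\}$.

\item In linear coordinates with $\eta\rho=|s|^2-|u|^2-\eta|v|^2$, where $\eta=\pm1$,
\[
Q=|s^2+g_1u^2+g_0uv+g_2v^2|^2+\bigl(|s|^2+|u|^2+\eta|v|^2\bigr)\bigl(b_1|u|^2+\eta b_2|v|^2\bigr).
\]
Here $g_j\in\CC$, $b_1,b_2\in\mathbb R\setminus\{0\}$, and the matrix
\[
\Theta=\begin{pmatrix}
2b_1+b_2&0&\bar g_0&\bar g_1\\
0&\eta(b_1+2b_2)&\bar g_2&\bar g_0\\
g_0&g_2&\eta\bigl(\frac{1-|g_1|^2}{b_1}-1\bigr)&0\\
g_1&g_0&0&\frac{1-|g_2|^2}{b_2}-1
\end{pmatrix}
\]
is positive semidefinite of rank two.

\item $Q$ is dual to
\begin{equation}\label{eq:Piv}
P(x)=\frac\mu2\,\rho(x)^2-\sum_{k=1}^3\eps_k\ip{A_kx}x^2 .
\end{equation}
Here $\mu\in\mathbb R$, $\eps_k=\pm1$, and $A_1,A_2,A_3\in\End V$ are linearly independent, self-adjoint and traceless, with
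\begin{equation}\label{eq:condiv}
\eps_1A_1^2+\eps_2A_2^2+\eps_3A_3^2=\mu I .
\end{equation}
The polynomial $P$ has rank six and index $\#\{k\colon\eps_k=1\}$.
\end{enumerate}
Conversely, every $Q$ in this list is the quotient of a cubic proper map $\BB^2\to\BB^4$ which is not equivalent to a map into $\BB^3$.

The rank of $Q$ is three or four in (i), five in (ii), and six in (iii) and (iv). In (ii), once $e$ is fixed, $Q$ determines the pairs $(a_k,y_k)$ up to a complex isometry of $\sum\eps_k|t_k|^2$. In (iv), $Q$ determines the $A_k$ up to a real isometry of $\sum\eps_kt_k^2$.
\end{thm}

\begin{rem}
If $\ip pp\neq0$, the maps of type (i) are equivalent to D'Angelo's tensor products $(H_1',H_2',zH_3',wH_3')$ or $(z,wH')$, with $H'$ equivalent to a quadratic map in \eqref{eq:faran}. The maps of type (iii) are invariant under the reflection $s\mapsto-s$, up to a target automorphism. Those with $\eta=1$ appear, in different parameters, in \cite{DJ}. The condition on $\Theta$ is solved in Example~\ref{ex:iii}. Only the types (iii) and (iv) can overlap.
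\end{rem}

The types (ii) and (iv) contain large families, which to our knowledge are new.

\begin{cor}\label{cor:moduli}
The quotients of type (iv) contain a real $13$-dimensional manifold whose closure contains the quotient of $(z^3,\sqrt3\,zw,w^3)$. The quotients of type (ii) contain a real $13$-dimensional manifold through the quotient of $(z^3,\sqrt3\,z^2w,\sqrt2\,zw^2,w^2)$. Modulo equivalence, each of these families depends on at least four real parameters.
\end{cor}

\begin{rem}
Together with \cite{Fa,Le11}, Theorem~\ref{thm:main} classifies the rational proper maps $\BB^2\to\BB^4$ of degree at most three. By \cite{HSY}, only the degrees four and five remain, and we do not settle them. We also do not determine the connected components of the parameter sets in (ii) and (iv).
\end{rem}

Let us outline the proof. As in the work of D'Angelo and Lebl \cite{DA21,Le11}, we regard \eqref{eq:mapeq} as a condition on the signature of $\rho Q$. Linear syzygies of the quadrics occurring in $Q$ have been used before to bound the rank of such products, see, e.g., \cite{BGS}. Our starting point is that the signature of $\rho Q$ is determined exactly by a form $T$ which the \emph{inverse} of $Q$ induces on these syzygies. For cubic maps from $\BB^2$ the syzygies are $3\times3$ matrices, $T$ has rank at most three, and the skew part of $T$ is $\tr(X[A,B])$ for a single matrix $X$. These facts leave few possibilities for $X$. The positivity of $Q$ excludes all of them except those which lead to our list.

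In Section~\ref{sec:prelim} we collect the properties of quotients that we need. Section~\ref{sec:inertia} contains the inertia formula. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} gives explicit maps.

\section{Preliminaries}\label{sec:prelim}
\subsection{Tensors and Hermitian polynomials}
We regard $S^kV$ and $\Lambda^kV$ as subspaces of $V^{\otimes k}$ with the induced Hermitian form, and write $v\cdot w$ for the symmetrized product. A Hermitian polynomial $R$ of bidegree $(k,k)$ is identified with the self-adjoint operator on $S^kV$ for which $R(x)=\ip{Rx^k}{x^k}$. Its \emph{inertia} $\inr R$ is the pair formed by the numbers of its positive and negative squares.

The assignment $u\mapsto\ip{x^k}u$ identifies $S^kV$, conjugate-linearly and multiplicatively, with the forms of degree $k$. It takes the range of $R$ to the span of the forms $f_j$ in a minimal representation $R=\sum\pm|f_j|^2$. The common zeros of the $f_j$ in $\mathbb P(V)$, that is, the points with $Rx^k=0$, are called the \emph{base points} of $R$. Polarizing shows that $Q$ and $\rho Q$ have the same base points.

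On $V\otimes V$ we denote the flip by $J$ and the trace over the first factor by $\tr_1$, and we put $M_1=M\otimes I$, $M_2=I\otimes M$. Operators on $S^2V$ are extended by zero on $\Lambda^2V$, and vice versa. From
\begin{equation}\label{eq:wedge}
\tr_1\bigl((M_1+M_2)(I-J)\bigr)=M+(\tr M)I
\end{equation}
and $\dim\Lambda^2V=3$, we see that $M\mapsto(M_1+M_2)|_{\Lambda^2V}$ is an isomorphism onto $\End\Lambda^2V$, and that $\tr_1$ is injective on $\End\Lambda^2V$.

\subsection{Quotients of sphere maps}
The following two facts are standard.

\begin{lem}\label{lem:pos}
The quotient $Q$ of a rational proper map has finitely many base points, all outside the closed ball, and it is positive at every other point.
\end{lem}
\begin{proof}
The base points are the common zeros of the components of $F$. They are finite in number, and they lie outside the closed ball by \cite{CS}. We have $Q>0$ in the ball by \eqref{eq:mapeq}, and on the sphere by the Hopf lemma. If $\rho(x)<0$, choose $y\perp x$ with $\rho(y)>0$. The polarized form of \eqref{eq:mapeq} gives $\ip{F(x)}{F(y)}=0$. Since $F(y)$ is a positive vector, $F(x)$ is zero or negative, and in the latter case $Q(x)>0$.
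\end{proof}

\begin{lem}\label{lem:conv}
Let $Q$ be a Hermitian polynomial of bidegree $(d-1,d-1)$ with finitely many base points, none of them on the sphere. If $\inr(\rho Q)=(1,N)$, then $Q$ is the quotient of a rational proper map $\BB^2\to\BB^N$ of degree $d$ which is not equivalent to a map into $\BB^{N-1}$.
\end{lem}
\begin{proof}
Write $\rho Q=|F_0|^2-\sum_{j=1}^N|F_j|^2$ with linearly independent $F_j$. These have no common factor, and $F_0$ has no zero on the sphere. The projective curve $\{F_0=0\}$ is connected and meets the line $x_0=0$, so it also misses the ball. The nonconstant map $(F_1,\dots,F_N)/F_0$ is thus holomorphic near the closed ball and sends the sphere into the sphere. It is proper by the maximum principle.
\end{proof}

If the components of the lift of $H\colon\BB^2\to\BB^4$ are linearly dependent, then $H$ is equivalent to a map into $\BB^3$. By Faran's theorem, the maps considered in Theorem~\ref{thm:main} therefore satisfy
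\begin{equation}\label{eq:14}
\inr(\rho Q)=(1,4).
\end{equation}

\section{An inertia formula}\label{sec:inertia}
Let $Q$ be a Hermitian polynomial of bidegree $(k,k)$, of rank $r$ and index $r_-$, and let $U\subset S^kV$ be its range. Choose a self-adjoint operator $P$ with $QPQ=Q$. The restriction of $\ip{P\cdot}\cdot$ to $U$ does not depend on this choice. It is nondegenerate and has the inertia of $Q$. Let
\[
\mathcal S=\ker\bigl(V\otimes U\to S^{k+1}V\bigr)
\]
be the space of linear syzygies of $U$, and put $\ell=\dim\mathcal S$. We define a Hermitian form on $\mathcal S$ by
\[
T(\alpha,\beta)=\ip{(I\otimes P)\alpha}\beta ,
\]
and write $(t_+,t_-)$ for its inertia.

\begin{lem}\label{lem:inertia}
We have
\begin{equation}\label{eq:inertia}
\inr(\rho Q)=(r+r_--\ell+t_-,\ 2r-r_--\ell+t_+).
\end{equation}
In particular, $\rank(\rho Q)=3r-2\ell+\rank T$. If $Q$ is invertible, then $I\otimes Q$ maps $\ker(\rho Q)$ isomorphically onto the radical of $T$.
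\end{lem}
\begin{proof}
The form $h=\ip{(I\otimes P)\cdot}\cdot$ on $V\otimes U$ is nondegenerate, with inertia $(r+r_-,2r-r_-)$. Put $W=(I\otimes Q)S^{k+1}V$. For $\kappa\in S^{k+1}V$ and $\beta\in V\otimes U$ we have $h((I\otimes Q)\kappa,\beta)=\ip\kappa\beta$. This has two consequences. First, the $h$-orthogonal complement of $W$ is $\mathcal S$. Second, $h|_W$ pulls back to the form $\ip{(I\otimes Q)\cdot}\cdot$ on $S^{k+1}V$, which is the form of $\rho Q$.

The common radical $W\cap\mathcal S$ of $h|_W$ and $T$ has dimension $m=\ell-t_+-t_-$, and
\[
\inr h=\inr(h|_W)+\inr T+(m,m),
\]
as holds for any subspace of a nondegenerate Hermitian space. All assertions follow.
\end{proof}

From now on let $k=2$, unless stated otherwise. Fix a nonzero $\delta\in\Lambda^3V$. For $A\in\End V$, let $\syz(A)\in V\otimes S^2V$ be the symmetrization of $(I\otimes A\otimes I)\delta$ in its last two factors. The full symmetrization of this tensor vanishes, and $\syz(I)=0$. Since the traceless matrices form an irreducible $\mathrm{SL}(V)$-module, $\syz$ identifies $\End V/\CC I$ with the eight-dimensional kernel of $V\otimes S^2V\to S^3V$. Put
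\begin{equation}\label{eq:tau}
X=\tr_1P,\qquad \tau(A,B)=\tr(XAB)-\tr\bigl(P(A\otimes B)\bigr).
\end{equation}
The matrix $X$ is self-adjoint. As $PJ=JP=P$, it is also the trace of $P$ over the second factor.

\begin{lem}\label{lem:tau}
For a suitable normalization of $\delta$, we have $T(\syz A,\syz B)=\tau(A,B^\dagger)$ whenever $\syz A,\syz B\in\mathcal S$. Moreover, $\tau(I,\cdot)=\tau(\cdot,I)=0$, and
\begin{align}
\tau(A,B)&=\tr\bigl((XA-\tr_1(PA_1))B\bigr),\label{eq:left}\\
\tau(A,B)-\tau(B,A)&=\tr\bigl(X[A,B]\bigr).\label{eq:skew}
\end{align}
\end{lem}
\begin{proof}
Since $V$ has two negative squares, $\ip\delta\delta>0$. The trace of $\delta\delta^\dagger$ over the first factor is therefore a positive multiple of $I-J$, which we normalize to be $I-J$. Then
\[
T(\syz A,\syz B)=\tr\bigl(PA_1(I-J)B_1^\dagger\bigr)=\tr(XAB^\dagger)-\tr\bigl(P(A\otimes B^\dagger)J\bigr),
\]
and $JP=P$ gives the first assertion. The others follow from \eqref{eq:tau}, because $\tr(P(A\otimes B))$ is symmetric in $A$ and $B$.
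\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and its corollary}\label{sec:proofs}
Let $Q$ be the quotient of a cubic map satisfying \eqref{eq:14}. By Lemma~\ref{lem:inertia},
\begin{equation}\label{eq:five}
5=3r-2\ell+\rank T .
\end{equation}
We distinguish three cases according to $r$, and prove the converse statement within each case.

\subsection{Case 1: \texorpdfstring{$r\leqslant4$}{r at most 4}}
Here we regard $U$ as a space of quadrics. They have no common factor.

\begin{lem}\label{lem:line}
We have $r\in\{3,4\}$, and $U=\lambda U'\oplus\CC f_0$ for a linear form $\lambda$, a space $U'$ of linear forms, and a quadric $f_0$ not divisible by $\lambda$.
\end{lem}
\begin{proof}
Clearly $r\geqslant2$. Two coprime quadrics have no linear syzygy, so \eqref{eq:five} excludes $r=2$.

If $r=3$, then $\ell\geqslant2$. A pencil of $3\times3$ matrices contains a singular one, so there is a relation $\lambda_1f_1+\lambda_2f_2=0$ with independent linear forms $\lambda_j$ and independent $f_j\in U$. Hence $f_1=\lambda\lambda_2$ and $f_2=-\lambda\lambda_1$ for some linear form $\lambda$.

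If $r=4$, then $\ell\geqslant4$. The ideal generated by $U$ has codimension two in degree two, and codimension at least two in degree three. This is the maximal growth allowed by Macaulay's bound, so by Gotzmann's persistence theorem \cite{Go} the codimension is two in all higher degrees. Thus $U$ consists of the quadrics through a scheme of length two, and contains all multiples of a linear form $\lambda$ vanishing on it.

In both cases $\lambda\nmid f_0$, since $U$ has no common factor.
\end{proof}

On the line $\lambda=0$ we have $Q=c|f_0|^2$, with $c>0$ by Lemma~\ref{lem:pos}. Completing the square gives $Q=|\lambda|^2Q'+|f|^2$, where $Q'$ has bidegree $(1,1)$ and rank $r-1$, and $\lambda\nmid f$. Write $\lambda=\ip xp$ and $\rho Q'=\ip{F'}{F'}$, where $F'$ has linearly independent components and takes values in a nondegenerate Hermitian space $V'$. Then
\[
\rho Q=\ip GG,\qquad G=(\lambda F',\,fx)\in V'\oplus V .
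\]

We claim that $\dim V'\geqslant4$. Apply Lemma~\ref{lem:inertia} to $Q'$. If $Q'$ has rank two, then $\ell=1$ and the claim follows. If $Q'$ has rank three, then $\ell=3$ and $T$ is the compression of $I\otimes(Q')^{-1}$ to $\Lambda^2V$. This is nonzero by \eqref{eq:wedge}, and the claim follows again.

Since $\lambda\nmid f$, the values of $G$ span $V'\oplus V$ unless $f=\ip{F'}{p'}$ for some $p'\in V'$, in which case they span the hyperplane $(p',-p)^\perp$. Hence $\rank(\rho Q)\geqslant\dim V'+1$. Equality holds exactly when $p'$ exists and $(p',-p)$ is a null vector, and then
\begin{equation}\label{eq:sum}
\inr(\rho Q)=\inr(\rho Q')+(1,2)-(1,1).
\end{equation}
By \eqref{eq:14} we are in this situation, and $\inr(\rho Q')=(1,3)$. There is at most one base point of $Q'$. It is a zero of $f=\ip{F'}{p'}$, hence a base point of $Q$, so it is not on the sphere. By Lemma~\ref{lem:conv} and Faran's theorem, $F'$ is equivalent to one of the quadratic maps in \eqref{eq:faran}. Thus $Q$ is of type (i).

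Conversely, let $Q$ be of type (i). Then \eqref{eq:sum} gives \eqref{eq:14}, and $Q$ has finitely many base points. Suppose that one of them, $x$, is on the sphere. Since $Q'(x)>0$, we get $p\perp x$ and $p'\perp F'(x)$. As $x$ and $F'(x)$ are null, $\ip pp\leqslant0$ and $\ip{p'}{p'}\leqslant0$. The sum of these two numbers is zero, so $p\in\CC x$ and $p'\in\CC F'(x)$. But $\ip{F'(\cdot)}{F'(x)}$ is divisible by $\ip\cdot x$, contradicting $\lambda\nmid f$. Lemma~\ref{lem:conv} now applies.

\subsection{Case 2: \texorpdfstring{$r=5$}{r = 5}}
Write $\ker Q=\CC c$, so that $U=c^\perp$. We first show that $Q$ has a base point.

\begin{lem}\label{lem:square}
The tensor $c$ is a square.
\end{lem}
\begin{proof}
Assume that the symmetric bilinear form $\gamma(v,w)=\ip{v\cdot w}c$ has rank at least two. A symmetric $3$-tensor orthogonal to $V\otimes U$ lies in $V\otimes c$, and must vanish because $c$ is not a square. Hence $V\otimes U\to S^3V$ is onto, $\ell=5$, and $T=0$ by \eqref{eq:five}. We shall contradict the nondegeneracy of $\ip{P\cdot}\cdot$ on $U$.

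Suppose that $\gamma$ has rank two, with kernel $\CC v_0$. Then $v_0\cdot V\subset U$, and $\mathcal S$ contains the syzygies $x\otimes(v_0\cdot y)-y\otimes(v_0\cdot x)$. On these, $T$ is the compression of $I\otimes M$ to $\Lambda^2V$, where $\ip{Mx}y=\ip{P(v_0\cdot x)}{v_0\cdot y}$. By \eqref{eq:wedge}, $M=0$. So the five-dimensional space $U$ has an isotropic subspace of dimension three, which is impossible.

Suppose that $\gamma$ has rank three, and choose a $\gamma$-orthonormal basis $e_1,e_2,e_3$. Then $U$ is the space of harmonic quadrics in the variables $e_i$. Let $L_1=e_2\partial_3-e_3\partial_2$, and define $L_2,L_3$ cyclically. The five-dimensional space $\mathcal S$ consists of the tensors $\sum e_i\otimes L_iu$ with $u\in U$. Put $h_{ij}=\ip{e_i}{e_j}$ and $\pi(u,u')=\ip{Pu}{\overline{u'}}$, where the bar conjugates coefficients. Then $\pi$ is a nondegenerate bilinear form, and $T=0$ reads
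\[
\sum_{i,j}h_{ij}\,\pi(L_iu,L_ju')=0\qquad(u,u'\in U).
\]
Let $N$ be the square root of $hh^t$ which is a polynomial in $hh^t$ and whose eigenvalues have arguments in $(-\pi/2,\pi/2]$. Then $N$ is symmetric and $O=N^{-1}h$ is complex orthogonal. Changing the signs of $N$ and $O$ if necessary, we have $\det O=1$. The eigenvalues $n_i$ of $N$ satisfy $n_i+n_j\neq0$ for all $i,j$, including $i=j$. There is an element of $\mathrm{SO}(3,\CC)$ whose action $R$ on $U$ satisfies $\sum_jO_{kj}L_j=RL_kR^{-1}$. Hence the nondegenerate form $\pi(\cdot,R\,\cdot)$ solves
\begin{equation}\label{eq:N}
\sum_{i,k}N_{ik}\,\sigma(L_iu,L_ku')=0\qquad(u,u'\in U),
\end{equation}
and so does its symmetric part. A skew form in dimension five is degenerate. It is therefore enough to show that \eqref{eq:N} has no nonzero symmetric solution $\sigma$.

The left side of \eqref{eq:N} defines an endomorphism of the space of symmetric forms. Its determinant is an $\mathrm{SO}(3,\CC)$-invariant polynomial in $N$. Since a generic symmetric matrix is orthogonally diagonalizable, this determinant depends only on the eigenvalues of $N$. We may thus assume that $N=\diag(n_1,n_2,n_3)$. Put $m_1=e_2e_3$ and $d_1=e_2^2-e_3^2$, define $m_i,d_i$ cyclically, and let $\mathcal D$ be the plane spanned by the $d_i$. Up to cyclic permutations,
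\[
L_1m_1=d_1,\qquad L_1m_2=m_3,\qquad L_1m_3=-m_2,\qquad L_1d=l_1(d)\,m_1\quad(d\in\mathcal D),
\]
where $l_1,l_2,l_3$ are pairwise independent linear forms on $\mathcal D$ with sum zero. We evaluate \eqref{eq:N} on four kinds of pairs, together with their cyclic permutations.
\begin{enumerate}[(a)]
\item The pairs $(d,d)$ give $\sum n_il_i^2\sigma(m_i,m_i)=0$, so $\sigma(m_i,m_i)=0$ for all $i$.
\item The pair $(m_1,m_1)$ gives $\sigma(d_1,d_1)=0$. Hence $\sigma$ vanishes on $\mathcal D\times\mathcal D$.
\item The pairs $(m_1,d)$ give $n_1\sigma(d_1,m_1)=-n_2\sigma(m_2,m_3)=n_3\sigma(m_2,m_3)$. Hence $\sigma(m_2,m_3)=\sigma(d_1,m_1)=0$.
\item Since $d_1+d_2+d_3=0$, the pair $(m_1,m_2)$ now gives $(n_1+n_2)\,\sigma(d_1,m_3)=0$.
\end{enumerate}
Thus $\sigma=0$, and the lemma is proved.
\end{proof}

By Lemmas~\ref{lem:square} and~\ref{lem:pos}, we may take $c=e^2$ with $\ip ee=-1$. Put $E=e^\perp$, and let $P$ be the dual of $Q$, so that $Pe^2=0$. We have $\syz A\in V\otimes U$ if and only if $e^\dagger A\in\CC e^\dagger$. This identifies $\mathcal S$ with $\Hom(V,E)$, and $\ell=6$. By \eqref{eq:inertia}, condition \eqref{eq:14} is equivalent to $\rank T=2$ and $t_+=r_-$.

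The Hermitian forms of rank two on $\Hom(V,E)$ are those of the form
\begin{equation}\label{eq:Tii}
T(A,B)=\sum_{k=1}^2\eps_k\tr(AC_k^\dagger)\tr(C_kB^\dagger)
\end{equation}
with linearly independent $C_k\in\Hom(V,E)$, which are unique up to an isometry of $\sum\eps_k|t_k|^2$. Put $a_k=C_k|_E$ and $y_k=C_ke$. The next lemma therefore shows that $Q$ is of type (ii). Together with Lemma~\ref{lem:conv}, it also proves the converse, since $e$ is the only base point.

\begin{lem}\label{lem:ii}
Let $P$ be a self-adjoint operator on $S^2V$ with $Pe^2=0$. Then $\tau(A,B^\dagger)$ is given by \eqref{eq:Tii} on $\Hom(V,E)$ if and only if \eqref{eq:condii} and \eqref{eq:Pii} hold.
\end{lem}
\begin{proof}
Let $X_E$ be the compression of $X$ to $E$. Since $\tr(XAB^\dagger)=\tr(JX_1(A\otimes B^\dagger))$, equation \eqref{eq:Tii} is equivalent to
\begin{equation}\label{eq:mod}
P(v\otimes w)\equiv w\otimes X_Ev-\sum\eps_k\,C_k^\dagger v\otimes C_kw\pmod{V\otimes e}
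\end{equation}
for all $v\in E$ and $w\in V$. Here $C_k^\dagger v=a_k^\dagger v-\ip v{y_k}e$. The range of $P$ consists of symmetric tensors orthogonal to $e^2$. Hence \eqref{eq:mod} means that, for $v,w\in E$,
\begin{align}
P(v\otimes w)&=w\otimes X_Ev-\sum\eps_k\,a_k^\dagger v\otimes a_kw+2\sum\eps_k\ip v{y_k}\,e\cdot a_kw,\label{eq:vw}\\
P(v\otimes e)&=-\sum\eps_k\,a_k^\dagger v\otimes y_k+2\,e\cdot Zv,\qquad Z=X_E+\sum\eps_ky_ky_k^\dagger .\label{eq:ve}
\end{align}

Assume that these hold. If $\omega$ spans $\Lambda^2E$, then $(a\otimes I)\omega=(I\otimes\adj a)\omega$ for all $a\in\End E$. So $P\omega=0$ gives
\[
X_E=-\sum\eps_ka_k\adj(a_k^\dagger)=Y .
\]
The tensor \eqref{eq:ve} is symmetric if and only if $\sum\eps_k\,a_k^\dagger v\wedge y_k=0$. As $a_k^\dagger v\wedge y_k=v\wedge\adj(a_k^\dagger)y_k$, this is the second equation in \eqref{eq:condii}. Computing $\tr_1P$ from \eqref{eq:vw} and \eqref{eq:ve}, we find that its compression to $E$ is $X_E-b+Z$. Hence $Z=b$, which is the first equation in \eqref{eq:condii}. Evaluating $\ip{Px^2}{x^2}$ at $x=v+\zeta e$ now gives \eqref{eq:Pii}.

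Conversely, assume \eqref{eq:condii}, so that $b$ and $Y$ are self-adjoint, and let $P$ be given by \eqref{eq:Pii}. The operator $JY_1-\sum\eps_ka_k^\dagger\otimes a_k$ on $E\otimes E$ annihilates $\omega$. So does its adjoint, which is its conjugate by $J$. It is thus an operator on $S^2E$, and by \eqref{eq:Pii} it is the compression of $P$ to $S^2E$. By \eqref{eq:condii}, the tensor $\sum\eps_ka_k^\dagger v\otimes y_k$ is symmetric and $b=Y+\sum\eps_ky_ky_k^\dagger$. The remaining terms of \eqref{eq:Pii} then show that \eqref{eq:vw} and \eqref{eq:ve} hold with $Y$ in place of $X_E$. Finally, the same trace computation gives $X_E=Y-b+b=Y$.
\end{proof}

\subsection{Case 3: \texorpdfstring{$r=6$}{r = 6}}
Now $P=Q^{-1}$ and $\ell=8$. By \eqref{eq:inertia}, condition \eqref{eq:14} is equivalent to
\begin{equation}\label{eq:rank3}
\rank\tau=3,\qquad t_+=r_- .
\end{equation}
There are no base points, so $Q$ is positive everywhere by Lemma~\ref{lem:pos}.

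Let $K_L$ and $K_R$ be the left and right kernels of $\tau$ in $\End V$, and put $K=K_L\cap K_R$. Both have dimension six, so $\dim K\geqslant3$. By \eqref{eq:skew}, $K$ lies in the centralizer of $X$, which is the radical of the skew form $\Omega(A,B)=\tr(X[A,B])$. If $\dim K=3$, then $\End V=K_L+K_R$, the spaces $K_L$ and $K_R$ are $\Omega$-isotropic, and $\Omega$ pairs $K_L/K$ nondegenerately with $K_R/K$. Hence
\begin{equation}\label{eq:K}
\rank\Omega<6\quad\text{implies}\quad\dim K\geqslant4 .
\end{equation}

\begin{lem}\label{lem:derog}
There is a real number $\xi$ such that $X-\xi I$ has rank at most one.
\end{lem}
\begin{proof}
Suppose that all eigenspaces of $X$ are lines. Then its centralizer is $\CC[X]$, of dimension three, and so $K=\CC[X]$. By \eqref{eq:left}, $\tr_1(PX_1^j)=X^{j+1}$ for all $j\geqslant0$. The self-adjoint operator $D=X_1-X_2$ maps $S^2V$ into $\Lambda^2V$ and $\Lambda^2V$ into $S^2V$. Thus $DPD\in\End\Lambda^2V$, and
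\[
\tr_1(DPD)=\tr_1(PX_1^2)-\tr_1(PX_1)X-X\tr_1(PX_1)+X(\tr_1P)X=0 .
\]
By \eqref{eq:wedge}, $DPD=0$.

The kernel of $D$ has the dimension of the centralizer of $X$, namely three. Since $\dim S^2V-\dim\Lambda^2V=3$, this kernel lies in $S^2V$, and $D$ is injective on $\Lambda^2V$. As $P$ is invertible, it follows that $P(D\Lambda^2V)=\ker D$. Let $e$ be an eigenvector of $X$. Then $e^2\in\ker D$, so $Qe^2=D\omega$ for some $\omega\in\Lambda^2V$, and
\[
Q(e)=\ip{D\omega}{e^2}=\ip\omega{De^2}=0 .
\]
This contradicts the positivity of $Q$. Hence $\rank(X-\xi I)\leqslant1$ for some $\xi\in\CC$. Taking adjoints gives the same for $\bar\xi$, so $\xi$ is real.
\end{proof}

\begin{lem}\label{lem:scalar}
If $X$ is scalar, then $Q$ is of type (iv). Conversely, every $Q$ of type (iv) satisfies \eqref{eq:14}.
\end{lem}
\begin{proof}
Let $X=\xi I$. Then $\tau$ is symmetric by \eqref{eq:skew}, and real on self-adjoint matrices. Hence
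\begin{equation}\label{eq:Tiv}
\tau(A,B)=\sum_{k=1}^3\eps_k\tr(A_kA)\tr(A_kB)
\end{equation}
with linearly independent self-adjoint $A_k$, which are unique up to an isometry of $\sum\eps_kt_k^2$. They are traceless because $\tau(I,\cdot)=0$. Moreover, $t_+=\#\{k\colon\eps_k=1\}$. By \eqref{eq:tau},
\begin{equation}\label{eq:Pop}
P=\xi J-\sum\eps_k\,A_k\otimes A_k\qquad\text{on }V\otimes V .
\end{equation}
For traceless $A$, the operator $A\otimes A$ acts on $\Lambda^2V\cong V^*$ as the transpose of the adjugate $A^2-\frac12\tr(A^2)I$. The right side of \eqref{eq:Pop} therefore vanishes on $\Lambda^2V$ if and only if $\sum\eps_kA_k^2=2\xi I$. This gives \eqref{eq:Piv} and \eqref{eq:condiv} with $\mu=2\xi$, and the index condition is \eqref{eq:rank3}.

Conversely, given data as in (iv), formula \eqref{eq:Pop} with $\xi=\mu/2$ defines an operator which commutes with $J$ and vanishes on $\Lambda^2V$. It is thus the operator of \eqref{eq:Piv}, and $\tr_1P=\xi I$. Hence \eqref{eq:Tiv} and \eqref{eq:rank3} hold.
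\end{proof}

It remains to treat the case $X=\xi I\pm ee^\dagger$ with $e\neq0$.

\begin{lem}\label{lem:refl}
In this case $\ip ee\neq0$, and $Q$ is invariant under the reflection which sends $e$ to $-e$ and fixes $e^\perp$ pointwise. Moreover, $\rho Q$ has rank at most one on the part of $S^3V$ that is odd under this reflection.
\end{lem}
\begin{proof}
Let $\mathcal Z$ be the four-dimensional space spanned by the maps $v\otimes\nu\colon w\mapsto\nu(w)v$, where $v\in e^\perp$, $\nu\in V^*$ and $\nu(e)=0$. The centralizer of $X$ is $\CC I\oplus\mathcal Z$, so $\rank\Omega=4$. By \eqref{eq:K}, $\dim(K\cap\mathcal Z)\geqslant3$. Hence $\tau$ has rank at most one on $\mathcal Z\times\End V$, and we can write
\[
\tau(v\otimes\nu,B)=\nu(\beta v)\tr(aB)
\]
with a linear map $\beta\colon e^\perp\to V/\CC e$ and a traceless $a\in\End V$. We have $XA=\xi A$ on $\mathcal Z$, and $\tr_1(PA_1)w=(\nu\otimes I)P(v\otimes w)$ for $A=v\otimes\nu$. Thus \eqref{eq:left} gives
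\begin{equation}\label{eq:star}
P(v\otimes w)\equiv\xi\,w\otimes v-\beta v\otimes aw\pmod{e\otimes V}\qquad(v\in e^\perp,\ w\in V).
\end{equation}

If $0\neq v\in e^\perp$ and $P(v\otimes e)\in\CC e^2$, then $Qe^2$ is a multiple of $v\cdot e$, and $Q(e)=0$. This is impossible. Since the only symmetric tensors in $e\otimes V$ are the multiples of $e^2$, we conclude that $\beta v\otimes ae\neq0$ for all nonzero $v\in e^\perp$. So $\beta$ is bijective and $ae\neq0$. We denote classes modulo $e$ by brackets. The symmetry of $P(v\otimes e)$ shows that $\beta v\otimes[ae]$ is symmetric for all $v$. Therefore
\[
ae=\psi e,\qquad\psi\neq0 .
\]

Suppose that $\ip ee=0$, and put $f=\beta e$. By \eqref{eq:star} with $v=e$, the tensor $f\otimes[aw]$ is symmetric for all $w$. The map induced by $a$ on $V/\CC e$ thus has image in $\CC f$. Its trace is $-\psi$, so it sends $f$ to $-\psi f$. Choose $v\in e^\perp\setminus\CC e$. The identity $P(v\otimes e)=P(e\otimes v)$ and \eqref{eq:star} give
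\[
-\psi\,\beta v\otimes e=\xi\,[v]\otimes e-f\otimes av,\qquad\text{hence}\qquad\psi\,\beta v\wedge f=-\xi\,[v]\wedge f .
\]
On the other hand, the symmetry of $P(v\otimes w)$ for $[w]=f$ gives $\psi\,\beta v\wedge f=\xi\,[v]\wedge f$. So $\beta v\wedge\beta e=0$, contradicting the injectivity of $\beta$.

Thus $V=\CC e\oplus E$ with $E=e^\perp$, and \eqref{eq:star} shows that $P(e\cdot E)\subset e\cdot V$. As $P$ is self-adjoint, $P(S^2E)$ is orthogonal to $e\cdot E$. Consequently, for $v\in E$, the $e$-component of $(\tr_1P)v$ equals the $e^2$-component of $P(e\otimes v)$. It vanishes because $Xv=\xi v$. So $P$ preserves $e\cdot E$ and its orthogonal complement, which means that $P$ and $Q$ commute with the reflection.

Finally, $\delta$ is odd under the reflection and the elements of $\mathcal Z$ commute with it. Hence $\syz(K\cap\mathcal Z)$ is an odd subspace of the radical of $T$, of dimension at least three. By Lemma~\ref{lem:inertia}, $\ker(\rho Q)$ has codimension at most one in the four-dimensional odd part of $S^3V$.
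\end{proof}

Let $\eta$ be the sign of $\ip ee$. Choose a coordinate $s$ along $e$ and coordinates $(u,v)$ on $e^\perp$ such that $\eta\rho=|s|^2-\rho_2$, where $\rho_2=|u|^2+\eta|v|^2$. By Lemma~\ref{lem:refl}, $Q=Q_0+|s|^2B$, where $Q_0$ involves only quadrics that are even in $s$, and $B$ is a nondegenerate Hermitian form in $(u,v)$. The odd part of $\eta\rho Q$ is $|s|^2(Q_0-\rho_2B)$. It has rank at most one and is positive at $e$. After rescaling $Q$, we therefore have $Q_0-\rho_2B=|q|^2$, with $q=s^2+g$ and a quadric $g(u,v)$. Thus
\begin{equation}\label{eq:Qiii}
Q=|q|^2+(|s|^2+\rho_2)B,\qquad\eta\rho Q=|sq|^2-R,\qquad R=\rho_2|q|^2+\rho_2^2B-|s|^4B .
\end{equation}

We may diagonalize $B$ while preserving $\rho_2$. This is clear if $\eta=1$. If $\eta=-1$, evaluating $Q>0$ at the points with $\rho_2=q=0$ shows that $B>0$ on the null cone of $\rho_2$. Then $B/\rho_2$ attains a minimum on $\{\rho_2>0\}$, and a minimizing vector together with its orthogonal complement diagonalizes $B$. So we can write $B=b_1|u|^2+\eta b_2|v|^2$ and $g=g_1u^2+g_0uv+g_2v^2$. The following lemma shows that $Q$ is of type (iii).

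\begin{lem}\label{lem:theta}
If $Q$ is given by \eqref{eq:Qiii} with $b_1b_2\neq0$, then \eqref{eq:14} holds if and only if $\Theta$ is positive semidefinite of rank two.
\end{lem}
\begin{proof}
We regard the six independent cubics $uq,vq,u^3,u^2v,uv^2,v^3$ as coordinates. In them, $\rho_2|q|^2+\rho_2^2B$ is the diagonal form with entries
\[
1,\quad\eta,\quad b_1,\quad\eta(2b_1+b_2),\quad b_1+2b_2,\quad\eta b_2,
\]
and
\[
us^2=uq-g_1u^3-g_0u^2v-g_2uv^2,\qquad vs^2=vq-g_1u^2v-g_0uv^2-g_2v^3 .
\]
With two further variables $\zeta_1,\zeta_2$, consider the Hermitian form
\[
\mathcal M=\rho_2|q|^2+\rho_2^2B+2\Re(\bar\zeta_1us^2+\bar\zeta_2vs^2)+\frac{|\zeta_1|^2}{b_1}+\frac{\eta|\zeta_2|^2}{b_2}.
\]
Completing the squares in $\zeta_1,\zeta_2$ gives $\inr\mathcal M=\inr B+\inr R$. Completing them instead in $uq,vq,u^3,v^3$ leaves the form $\eta\Theta$ in the variables $u^2v,uv^2,\zeta_1,\zeta_2$, up to a common sign change of the $\zeta_j$. Hence $\inr\mathcal M=\inr\rho_2+\inr B+\inr(\eta\Theta)$, and so
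\[
\inr R=\inr\rho_2+\inr(\eta\Theta).
\]
By \eqref{eq:Qiii}, condition \eqref{eq:14} means that $\inr R=(4,0)$ if $\eta=1$, and $\inr R=(1,3)$ if $\eta=-1$. In both cases this says $\inr\Theta=(2,0)$.
\end{proof}

A polynomial of type (iv) has no base points, being invertible. One of type (iii) has none either, because its range contains $q,su,sv,u^2,v^2$. The converse statements for these two types therefore follow from Lemmas~\ref{lem:conv}, \ref{lem:scalar} and~\ref{lem:theta}. In type (iii) the rank is at least five, and hence equal to six by Lemma~\ref{lem:square}. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:moduli}}
We use the standard basis $e_0,e_1,e_2$ of $V$. The dual of a diagonal polynomial $\sum_{i\leqslant j}p_{ij}|x_ix_j|^2$ has the coefficients $1/p_{ii}$ and $4/p_{ij}$, $i<j$, where zero coefficients remain zero.

For type (iv), take $\eps=(-1,-1,1)$ and start from
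\[
A_1=\tfrac1{\sqrt2}\diag(2,-1,-1),\qquad A_2=\sqrt{\tfrac32}\,\diag(0,1,-1),\qquad A_3=0,\qquad\mu=-2 .
\]
The dual of \eqref{eq:Piv} is then, at $x=(1,z,w)$,
\[
1+|z|^2+|w|^2+|z|^4-|zw|^2+|w|^4 .
\]
This is the quotient of Faran's cubic map, and it has rank six and index one. The map $M\mapsto A_1M+MA_1$ on traceless self-adjoint matrices is surjective modulo scalars. Indeed, it multiplies each off-diagonal entry by a nonzero number, and $I,A_1^2,A_1A_2$ span the diagonal matrices. Near our triple, the solutions of \eqref{eq:condiv} thus form a manifold of dimension $24-8=16$, on which $A_2$ and $A_3$ are free. Every nearby solution with linearly independent $A_k$ satisfies the rank and index conditions. Dividing by $\mathrm O(2,1)$ leaves a $13$-dimensional manifold of quotients.

For type (ii), take $e=e_2$ and $\eps=(-1,-1)$. In the basis $(e_1,e_0)$ of $E$, let
\[
a_1=\begin{pmatrix}0&\sqrt3\\0&0\end{pmatrix},\qquad a_2=\begin{pmatrix}1&0\\0&-2\end{pmatrix},\qquad y_1=y_2=0 .
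\]
Then \eqref{eq:condii} holds, and $P=2|x_0|^4+8|x_0x_1|^2+2|x_1|^4+8|x_0x_2|^2+4|x_1x_2|^2$. Its dual is half the quotient of $(z^3,\sqrt3\,z^2w,\sqrt2\,zw^2,w^2)$. The first equation in \eqref{eq:condii} takes values in the seven-dimensional real space of matrices with real trace. Up to sign, its derivative with respect to $a_2$ is
\[
\begin{pmatrix}\alpha&\beta\\\gamma&\kappa\end{pmatrix}\longmapsto
\begin{pmatrix}3\alpha-\bar\alpha-2\bar\kappa&-\bar\gamma\\3\gamma+2\bar\beta&4\bar\alpha+2\bar\kappa\end{pmatrix},
\]
which is onto this space. The second equation has a surjective derivative with respect to $y_2$, and the first has zero derivative with respect to $y_2$. The nearby solutions thus form a manifold of dimension $24-7-4=13$, and the rank and index conditions are open. Dividing by $\mathrm U(2)$ and letting the base point vary gives $13-4+4=13$ parameters for $Q$.

In both cases the equivalence classes of quotients are orbits of $\mathbb R_{>0}\times\mathrm{PU}(1,2)$, which has dimension nine. The corollary follows.\qed

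\section{Examples}\label{sec:examples}
\begin{example}\label{ex:iii}
For type (iii), put $m_1=2b_1+b_2$, $m_2=b_1+2b_2$ and $S=b_1+b_2$, and suppose that $m_1m_2\neq0$. The condition on $\Theta$ says that $m_1>0$, $\eta m_2>0$, and that the Schur complement of the upper left block vanishes. The off-diagonal entry of this complement gives
\[
\frac{g_0\bar g_1}{m_1}+\frac{\eta\,g_2\bar g_0}{m_2}=0,
\]
and its two diagonal entries are affine in the $|g_j|^2$. If $g_0=0$, we find
\[
|g_1|^2=\frac{m_1(2b_2-b_1S)}{2S^2},\qquad|g_2|^2=\frac{m_2(2b_1-b_2S)}{2S^2}.
\]
If $g_0\neq0$ and $b_1\neq b_2$, we find
\[
\frac{|g_1|^2}{m_1^2}=\frac{|g_2|^2}{m_2^2}=\frac{S+b_1b_2}{S(b_1-b_2)^2},\qquad|g_0|^2=-\frac{\eta\,m_1m_2(4+S)}{(b_1-b_2)^2},
\]
which requires $\eta=-1$ and $S<-4$. The choice $\eta=1$, $b_1=b_2=1$ gives the homogeneous cubic map. The choice $\eta=-1$, $b_1=6$, $b_2=-9$, $g=\sqrt{10}\,v^2$ gives
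\[
\frac1{\sqrt6}\Bigl(\sqrt3\,w,\ \sqrt5\,z^2-\sqrt2\,w^2,\ z(z^2+\sqrt{10}\,w^2),\ w(\sqrt{10}\,z^2+w^2)\Bigr).
\]
\end{example}

\begin{example}
For $0<k<1$, take $\eps=(-1,-1,1)$, $\mu=-2$, $A_1$ as in the proof of Corollary~\ref{cor:moduli}, and
\[
A_2=\sqrt{\frac{3-k}{2(1-k)}}\begin{pmatrix}0&0&0\\0&1&0\\0&0&-1\end{pmatrix},\qquad
A_3=\sqrt{\frac k{1-k}}\begin{pmatrix}0&0&0\\0&0&1\\0&1&0\end{pmatrix}.
\]
The corresponding map of type (iv) is
\[
\frac1{\sqrt{1+k}}\Bigl(z(z^2+kw^2),\ w(kz^2+w^2),\ \sqrt k\,(z^2-w^2),\ \sqrt{(3-k)(1+k)}\,zw\Bigr).
\]
At $k=0$ this formula gives Faran's cubic map. At $k=1$ the rank of the quotient drops to four, and the map is of type (i). Thus Faran's map can be deformed, through proper polynomial maps into $\BB^4$, to a tensor product of a quadratic map.
\end{example}

\end{document}
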